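\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Aop}{\mathcal A}
\newcommand{\Pair}{\mathcal P}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\title{Rigidity of complete embedded self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study complete self-shrinkers $X:M^n\to\R^{n+1}$ whose second fundamental form $h$ has constant squared norm $S$. If $X$ is injective and $f_3=\operatorname{tr}h^3$ is constant, we show that $X(M)$ is a hyperplane, a round sphere or a round cylinder. This holds in every dimension and needs neither properness nor a volume bound. With no condition on $f_3$, we reach the same conclusion for $S\le(\sqrt{217}-11)/2=1.865\ldots$, provided that $X$ is injective or proper. If $X$ is both injective and proper, we show that $S$ is bounded in terms of $n$ alone.
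\end{abstract}
\maketitle

\section{Introduction and main results}

All hypersurfaces below are connected and have no boundary. An immersion $X:M^n\to\R^{n+1}$, with unit normal $N$ and mean curvature $H$, is a self-shrinker when
\begin{equation}\label{shrinker}
H+\langle X,N\rangle=0.
\end{equation}
Such hypersurfaces describe blow-ups of the mean curvature flow; see Huisken \cite{Hu} and Colding--Minicozzi \cite{CM}. We call $X$ \emph{standard} if, after an orthogonal transformation, its image is
\[
\R^n\times\{0\},\qquad S^n(\sqrt n),\qquad\text{or}\qquad
S^k(\sqrt k)\times\R^{n-k}\quad(1\le k\le n-1).
\]
We call $X$ \emph{embedded} if it is injective. Properness is not part of this definition, so an embedded hypersurface may accumulate on itself.

Denote the principal curvatures by $\lambda_1,\dots,\lambda_n$, and put
\[
S=\sum_i\lambda_i^2,\qquad f_r=\sum_i\lambda_i^r.
\]
A conjecture of Cheng and Wei (see \cite{CWY}), modelled on Chern's conjecture for minimal hypersurfaces of spheres, asserts that every complete self-shrinker with constant $S$ is standard. It was proved for $n=2$ by Cheng--Ogata \cite{CO}, and for $n=3$ by Fu--Yang \cite{FY} and Guan--Zhao \cite{GZ}. In arbitrary dimension, the case $S\le1$ goes back to Cao--Li \cite{CaoLi} and Cheng--Peng \cite{CP}. Cheng--Wei \cite{CW} treated $S\le10/7$ under polynomial volume growth, and Cheng--Li--Wei \cite{CLW2} recently treated $S\le8/5$ with no growth condition.

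More is known if $f_3$ is also constant. Cheng and Li settled this case under polynomial volume growth; see the introduction of \cite{CLW}. Cheng--Li--Wei \cite{CLW} then proved that $X$ is standard if $n=4$, or if $M$ has sub-exponential volume growth, or if $S\le3+1/\sqrt n$. The last statement improves a gap theorem of Cheng--Wei--Yano \cite{CWY}. Our first theorem shows that none of these three restrictions is needed for embedded hypersurfaces.

\begin{theorem}\label{thm:cubic}
Let $X:M^n\to\R^{n+1}$ be a complete embedded self-shrinker of any dimension. If $S$ and $f_3$ are constant, then $S\in\{0,1\}$ and $X$ is standard.
\end{theorem}

\begin{remark}
The main point is to prove that $X$ is proper. It is classical that accumulating disjoint sheets produce a positive Jacobi field; see \cite{MPR}. The instability theorem of Colding--Minicozzi \cite{CM} does not exclude such a field here, since it assumes polynomial volume growth. We use instead a second equation for the distance between two sheets, which comes from the constancy of $f_3$.
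\end{remark}

The next two theorems make no assumption on $f_3$.

\begin{theorem}\label{thm:gap}
Let $X:M^n\to\R^{n+1}$ be a complete self-shrinker with constant $S$. Assume that $X$ is embedded or has polynomial volume growth. If
\[
S\le\frac{\sqrt{217}-11}{2}=1.865\ldots,
\]
then $S\in\{0,1\}$ and $X$ is standard.
\end{theorem}

\begin{theorem}\label{thm:bound}
For each $n$ there is a constant $C(n)$ such that every complete embedded self-shrinker in $\R^{n+1}$ with polynomial volume growth and constant $S$ satisfies $S\le C(n)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:gap} improves the constant $10/7$ of \cite{CW} under the same hypotheses. For the two classes considered, it also improves the constant $8/5$ of \cite{CLW2}. Theorems~\ref{thm:gap} and~\ref{thm:bound} together confine a properly embedded counterexample to the conjecture to the range $1.865<S\le C(n)$. We do not close this range. Nor do we prove Theorem~\ref{thm:cubic} for general immersions with $n\ge5$.
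\end{remark}

Section~\ref{sec:prelim} collects the identities and local estimates that we need. In Section~\ref{sec:cubic}, we bound the distance between nearby sheets from below and deduce Theorem~\ref{thm:cubic}. In Section~\ref{sec:gap}, we reduce to compact self-shrinkers and prove Theorem~\ref{thm:gap} at a point farthest from the origin. In Section~\ref{sec:bound}, we obtain Theorem~\ref{thm:bound} by comparing two volume estimates.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation and basic identities}
We follow the conventions of \cite{CLW}. The letter $h$ denotes both the second fundamental form and the shape operator, with $dN=-dX\circ h$. Its covariant derivatives $h_{ijk}$ and $h_{ijkl}$ are symmetric in $i,j,k$. If $M$ is one-sided, constancy of $f_3$ means $f_3\equiv0$. Put
\[
\psi=\tfrac12|X|^2,\qquad \rho=e^{-\psi},\qquad
\Div_\rho Z=\rho^{-1}\Div(\rho Z),\qquad
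\Lop v=\Delta v-\langle X,\nabla v\rangle .
\]
Every self-shrinker satisfies \cite[Section~2]{CLW}
\begin{gather}
\nabla^2\psi=g-Hh,\qquad \nabla H=hX^\top,\qquad
\nabla^2H=\nabla_{X^\top}h+h-Hh^2,\label{position}\\
\Lop H=(1-S)H,\qquad \Lop|X|^2=2n-2|X|^2.\label{drift}
\end{gather}
By the Gauss equation, $\operatorname{Ric}+\nabla^2\psi=g-h^2$. The weighted Bochner formula therefore reads
\begin{equation}\label{bochner}
\tfrac12\Lop|\nabla v|^2=|\nabla^2v|^2+\langle\nabla v,\nabla\Lop v\rangle
+|\nabla v|^2-|h\nabla v|^2.
\end{equation}

\begin{lemma}[\cite{CW,CLW}]\label{lem:simons}
If $S$ is constant, then, in a principal frame,
\begin{align}
\sum h_{ijk}^2&=S(S-1),\label{simons}\\
\sum h_{ijkl}^2&=S(S-1)(S-2)+3\sum(\lambda_i^2-2\lambda_i\lambda_j)h_{ijk}^2.\label{second}
\end{align}
\end{lemma}

If $S\le1$ is constant, then \eqref{simons} gives $S\in\{0,1\}$ and $\nabla h=0$, and a complete $X$ is standard \cite{CP,CLW}. Thus only the case $S>1$ has to be considered.

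\subsection{Volume growth}
Polynomial volume growth means that $\Vol\{|X|\le R\}$ is bounded by a polynomial in $R$.

\begin{theorem}[Ding--Xin \cite{DX}, Cheng--Zhou \cite{CZ}]\label{thm:CZ}
For a complete self-shrinker, the following are equivalent: $X$ is proper; $X$ has polynomial volume growth; $\int_M\rho<\infty$.
\end{theorem}

The next proposition is the result of Cheng and Li mentioned above. We recall the argument of \cite[Section~5]{CLW}.

\begin{proposition}\label{prop:finite}
If a complete self-shrinker has constant $S$ and $f_3$, and $\int_M\rho<\infty$, then $S\in\{0,1\}$.
\end{proposition}
\begin{proof}
The Codazzi equations and \eqref{position} give
$\Div_\rho(h\nabla H)=\langle h,\nabla^2H\rangle=S-Hf_3$.
By \eqref{drift}, the field $V=(S-1)h\nabla H-f_3\nabla H$ satisfies $\Div_\rho V=S(S-1)$. It is bounded by \eqref{simons}. Integrating against cutoff functions whose gradients tend uniformly to zero, we get $S(S-1)\int_M\rho=0$.
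\end{proof}

\subsection{Local estimates for the associated flow}
Let $X$ be complete with constant $S$. The field $X^\top$ grows at most linearly, so its flow $\varphi_\tau$ exists for all $\tau$. By \eqref{shrinker},
\begin{equation}\label{flow}
\partial_\tau\bigl(e^{-\tau}X\circ\varphi_\tau\bigr)=e^{-\tau}(HN)\circ\varphi_\tau .
\end{equation}
Hence $X_t=e^{-\tau}X\circ\varphi_\tau$, with $1-2t=e^{-2\tau}$, is a mean curvature flow with $X_0=X$. Each $X_t$ is injective if $X$ is.

\begin{lemma}\label{lem:graph}
There is $r_0\in(0,1]$ with the following property. Let $p\in M$, and let $\Pi$ be a hyperplane making an angle at most $1/10$ with the tangent space at $p$. Centre the coordinates of $\Pi$ at the projection of $X(p)$, and put $Q=B_{r_0}\times[-r_0^2,0]$. Then there is a smooth map $\sigma:Q\to M$ with
\[
\sigma(0,0)=p,\qquad X_t(\sigma(x,t))=(x,U(x,t)),\qquad |DU|\le1.
\]
Each derivative of $U$ of positive order is bounded independently of $p$ and $\Pi$. In particular, every $|\nabla^kh|$ is bounded on $M$.
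\end{lemma}
\begin{proof}
By \eqref{simons}, $h$ and $\nabla H$ are bounded. So the position, the metric and the normal of $X_t$ change at bounded rates for $-1\le t\le0$. This gives the graph on a cylinder of uniform size, with $|DU|\le1$ and bounded $D^2U$. The function $U$ solves
\begin{equation}\label{graphflow}
\partial_tU=\sum_{i,j}\Bigl(\delta_{ij}-\frac{U_iU_j}{1+|DU|^2}\Bigr)U_{ij},
\end{equation}
and the interior estimates of Ecker--Huisken \cite{EH} bound all higher derivatives on a smaller cylinder.
\end{proof}

We call this graph the \emph{sheet} through $p$.

\begin{lemma}\label{lem:harnack}
Let $v>0$ solve $\partial_tv=\sum a_{ij}v_{ij}+\sum b_iv_i$ on $Q$, where the equation is uniformly parabolic and has bounded coefficients. Suppose that $w=v(0,0)\le1$ and that all derivatives of $v$ are bounded. Then, for all $k\ge1$ and $\epsilon>0$,
\[
|D^kv(0,0)|\le Cw^{1-\epsilon}.
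\]
The constant depends only on $n,r_0,k,\epsilon$ and the assumed bounds.
\end{lemma}
\begin{proof}
The Krylov--Safonov Harnack inequality \cite{KS} gives
$v(x,-s^2)\le Cv(0,0)$ for $|x|\le s\le r_0/2$, with $C$ independent of $s$.
Thus $0<v\le Cw$ on $\Omega_s=\{|x|^2\le-t\le s^2\}$.

Fix $m>k$. Let $P$ be the part of the Taylor series of $v$ at $(0,0)$ of degree less than $m$, where $t$ has degree two. Then $|P|\le C(w+s^m)$ on $\Omega_s$. The set $\Omega_s$ is a parabolic dilate of $\Omega_1$, which has nonempty interior. All norms on the space of such polynomials are equivalent, so
\[
|D^kv(0,0)|\le Cs^{-k}(w+s^m).
\]
Take $s=\frac12r_0w^{1/m}$ and $m\ge k/\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cubic}}\label{sec:cubic}

\begin{proposition}\label{prop:proper}
Let $X$ be a complete embedded self-shrinker with constant $S>1$. If $f_3$ is constant, or if $S<2$, then $X$ is proper.
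\end{proposition}

These hypotheses remain in force until the proposition is proved. Constants $C$ may depend on $X$, but not on the point considered.

\subsection{The distance between two sheets}
For small $w_0\in(0,1)$, let $\Pair$ be the set of triples $(p,N,q)$, where $p,q\in M$ and $N$ is a unit normal at $p$, such that
\[
X(q)=X(p)+wN\qquad\text{for some }0<w<w_0 .
\]
We regard $w$ as a function on $\Pair$.

\begin{lemma}\label{lem:pairs}
If $w_0$ is small, then $\Pair$ is an $n$-manifold, possibly empty or disconnected, and $(p,N,q)\mapsto p$ is a local diffeomorphism. In the pulled-back metric, the geodesic balls of some fixed radius about points of $\{w\le w_0/2\}$ have compact closure in $\Pair$. For all $k\ge1$ and $\epsilon>0$,
\begin{equation}\label{small}
|\nabla^kw|\le C_{k,\epsilon}\,w^{1-\epsilon}\qquad\text{on }\Pair .
\end{equation}
\end{lemma}
\begin{proof}
Let $(p,N,q)\in\Pair$. Write the sheet through $p$ as a graph $U_1$ over the affine tangent hyperplane $\Pi$ at $p$, with heights measured along $N$. At $t=0$ it meets the normal line only at $X(p)$. Hence $d_M(p,q)\ge r_0$.

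Let $\vartheta$ be the angle between the tangent spaces at $p$ and $q$. Follow the geodesic from $q$ in the direction of steepest descent. At length $s\le r_0/8$, its height above the first sheet is at most $w-s\sin\vartheta+Cs^2$. This height cannot vanish, because $X$ is injective and $d_M(p,q)\ge r_0$. Taking $s=\sqrt w$, we find $\sin\vartheta\le C\sqrt w$.

For small $w_0$, the sheet through $q$ is therefore a graph $U_2$ over $\Pi$. The set $\{U_1=U_2\}$ is closed in $Q$. It is also open: at such a point the two maps $\sigma$ agree by injectivity of $X_t$, and nearby both are the local inverse of the same projection. As $U_2-U_1=w$ at $(0,0)$, we have $U_2-U_1>0$ on $Q$. By \eqref{graphflow}, Lemma~\ref{lem:harnack} applies to this difference.

By the implicit function theorem, the second sheet at $t=0$ contains the normal graph of a positive function over a geodesic ball of uniform radius about $p$. This function is $w$, and its gradient is bounded. The assertions about $\Pair$ follow. Finally, the $k$-jet of $w$ at $p$ is a smooth function of the spatial $(k+1)$-jets of $U_1$ and $U_2$ at $(0,0)$, and it vanishes when these jets agree. So Lemma~\ref{lem:harnack} gives \eqref{small}.
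\end{proof}

We pull back $X$, $h$ and $\Lop$ to $\Pair$ through $(p,N)$, and put
\[
\phi=\log w,\qquad W=\nabla\phi,\qquad u=|W|^2,\qquad
\Aop=\Lop+2\langle W,\nabla\,\cdot\,\rangle .
\]

\begin{lemma}\label{lem:key}
There is $\gamma>0$ such that, where $w$ is sufficiently small,
\begin{align}
|\Lop\phi+u+S+1|&\le Cw^{1/2},\label{Lphi}\\
\Aop u&\ge2\gamma\bigl(u+|\nabla^2\phi|^2\bigr)-Cw^{1/2}.\label{key}
\end{align}
\end{lemma}
\begin{proof}
The normal graph $\widetilde X=X+wN$ is locally a piece of $X(M)$. Let $E$ stand for any smooth expression in $(h,\nabla h,w,\nabla w,\nabla^2w)$ that vanishes to second order in the last three arguments. By \eqref{small} with $\epsilon=1/10$,
\begin{equation}\label{errors}
|E|+|\nabla E|\le Cw^{9/5},\qquad |W|\le Cw^{-1/10}.
\end{equation}
The shape operator and the normal of $\widetilde X$ are
\[
\widetilde h=h+\nabla^2w+wh^2+E,\qquad
\widetilde N=\frac{N-\xi}{\sqrt{1+|\xi|^2}},\qquad \xi=(I-wh)^{-1}\nabla w .
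\]
Since $\xi=\nabla w+wh\xi$ and $hX^\top=\nabla H$, we have
$\langle X,\xi\rangle=\langle X,\nabla w\rangle+w\langle\nabla H,\xi\rangle$.
Thus the possibly unbounded vector $X$ does not enter the error term in
\[
\langle\widetilde X,\widetilde N\rangle=-H+w-\langle X,\nabla w\rangle+E .
\]
The graph satisfies \eqref{shrinker} and has the same value of $S$. Consequently,
\[
\Lop w+(S+1)w=E,\qquad \langle h,\nabla^2w\rangle+f_3w=E .
\]
If $f_3$ is constant, then $\operatorname{tr}\widetilde h^3=\pm f_3$. As $|\widetilde h-h|\le Cw^{9/10}$, it follows that $\operatorname{tr}\widetilde h^3=f_3$ for small $w$. In this case we also have
$\langle h^2,\nabla^2w\rangle+f_4w=E$. Division by $w$ turns the three equations into
\begin{align}
\Lop\phi&=-u-S-1+e_0,\label{e0}\\
\langle h,\nabla^2\phi\rangle&=-h(W,W)-f_3+e_1,\label{e1}\\
\langle h^2,\nabla^2\phi\rangle&=-|hW|^2-f_4+e_2\qquad(\text{if $f_3$ is constant}).\label{e2}
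\end{align}
By \eqref{errors}, $|e_i|\le Cw^{4/5}$ and $|W||\nabla e_0|\le Cw^{3/5}$. This proves \eqref{Lphi}. Since $S$ is constant, \eqref{bochner} and \eqref{e0} give
\begin{equation}\label{Au}
\tfrac12\Aop u\ge|\nabla^2\phi|^2+u-|hW|^2-Cw^{1/2}.
\end{equation}
We claim that, for some constant $\theta\in[0,1)$,
\begin{equation}\label{absorb}
|hW|^2\le|\nabla^2\phi|^2+\theta u+Cw^{1/2}.
\end{equation}

Suppose that $f_3$ is constant. Expanding $|\nabla^2\phi+h^2|^2\ge0$ and using \eqref{e2}, we get
\[
|\nabla^2\phi|^2\ge2|hW|^2+f_4-2e_2 .
\]
So \eqref{absorb} holds with $\theta=0$.

Suppose that $S<2$, and take $\theta=S/2$. Put $a=\max|\lambda_i|$ and $b=\sqrt{S-a^2}$. If $a\le b$, then $|hW|^2\le\theta u$. Now let $a>b$. Equation \eqref{e1} keeps its form when $h$ and $e_1$ change sign, so we may assume that $a$ is a principal curvature. With $2\alpha=a-b$, we then have $-b\le\lambda_i\le a$ and
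\[
\lambda_i^2-2\alpha\lambda_i\le ab\le\theta,\qquad f_3\ge a^3-b^3\ge2\alpha S .
\]
Expanding $|\nabla^2\phi+\alpha h|^2\ge0$ and using \eqref{e1}, we get
\[
|\nabla^2\phi|^2\ge2\alpha h(W,W)+2\alpha f_3-\alpha^2S-2\alpha e_1
\ge|hW|^2-\theta u-Cw^{1/2}.
\]
This proves \eqref{absorb}.

Choose $\gamma\in(0,1)$ with $\theta+\gamma S\le1-\gamma$. Add $1-\gamma$ times \eqref{absorb} to $\gamma$ times the inequality $|hW|^2\le Su$. Inserting the result in \eqref{Au} gives \eqref{key}.
\end{proof}

\subsection{Properness}
We now prove a logarithmic gradient estimate, in the manner of Cheng--Yau \cite{CY} and Hamilton \cite{Ha}, and deduce a lower bound for $w$.

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
Put $\beta=2\gamma/(3n+4)$. Fix $w_1\in(0,w_0/2]$ so small that Lemma~\ref{lem:key} holds on $\Pair_1=\{w\le w_1\}$, with both error terms at most $\beta/2<1$. On $\Pair_1$ we have
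\begin{equation}\label{Aphi}
\Lop\phi\le-1,\qquad |\Aop\phi-u|\le S+2 .
\end{equation}
Let $\zeta=\log(n+|X|^2)\ge0$. By \eqref{drift},
\begin{equation}\label{zeta}
|\nabla\zeta|\le1,\qquad \Aop\zeta\le2+2\sqrt u,\qquad
\Aop\zeta\le-1+\frac{3n+4u}{n+|X|^2}.
\end{equation}
The last inequality uses $4\langle W,X\rangle\le|X|^2+4u$.

We shall use the following observation. Let $G$ be a smooth function of $u,\phi,\zeta$ that is bounded above on $\Pair_1$. Suppose that $z_j$ is a maximizing sequence on which $\phi$ and $\zeta$ are bounded and $w\le w_1/2$. By Lemma~\ref{lem:pairs}, the balls of some fixed radius about the $z_j$ lie in $\Pair_1$, and the derivatives of $G$ up to order three are uniformly bounded on them. Taylor's formula along geodesics gives $|\nabla G|(z_j)\to0$ and $\limsup\Delta G(z_j)\le0$. As $X$ and $W$ are bounded along the sequence,
\begin{equation}\label{max}
|\nabla G|(z_j)\to0,\qquad \limsup_{j\to\infty}\Aop G(z_j)\le0 .
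\end{equation}

\smallskip\noindent\textit{Step 1. The function $u$ is bounded on $\Pair_1$.}
Choose $K\ge\log2$ with $\log(1+u)\le K$ on $\{w_1/2\le w\le w_1\}$. For $0<\delta\le1/4$, let
\[
G=\log(1+u)+\delta(\phi-\zeta)\le\log(1+u).
\]
By \eqref{small} with $\epsilon=\delta/4$, we have $G\le C_\delta+\frac\delta2\phi-\delta\zeta$. Thus $G$ is bounded above, and $\phi,\zeta$ are bounded along any maximizing sequence.

Suppose that $\sup G>K$. Then a maximizing sequence eventually satisfies $w<w_1/2$ and $u>1$, and \eqref{max} applies. At these points, \eqref{key} gives $\Aop u\ge\frac\gamma2(1+u)$. The first part of \eqref{max} gives
\[
|\nabla\log(1+u)|^2\le2\delta^2(u+1)+o(1)\le\tfrac\delta2(u+1)+o(1).
\]
Together with \eqref{Aphi} and \eqref{zeta}, these estimates yield
\begin{align*}
\Aop G&\ge\frac\gamma2-\frac\delta2(u+1)+\delta(u-S-2)-\delta(2+2\sqrt u)-o(1)\\
&\ge\frac\gamma2-\delta(S+7)-o(1).
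\end{align*}
For small $\delta$ this contradicts \eqref{max}. Hence $G\le K$ for all small $\delta$. Letting $\delta\to0$ gives $\log(1+u)\le K$.

\smallskip\noindent\textit{Step 2. The function $w$ has a positive lower bound where $|X|$ is bounded.}
The inequality $\Lop\phi\le-1$ implies $1\le\sqrt n\,|\nabla^2\phi|+|X|\sqrt u$. Therefore
\[
u+|\nabla^2\phi|^2\ge\frac1{n+|X|^2}.
\]
By \eqref{zeta}, $\Aop\zeta\le-1+(3n+4)(u+|\nabla^2\phi|^2)$. Then \eqref{key} and the choice of $\beta$ give
\[
\Aop(u-\beta\zeta)\ge\beta/2\qquad\text{on }\Pair_1 .
\]
Fix $z_0\in\Pair_1$ and put $\chi=\sqrt{1+(\phi-\phi(z_0))^2}$. By Step~1 and \eqref{Aphi},
$|\Aop\chi|\le|\Aop\phi|+u\le C_1$, where $C_1$ does not depend on $z_0$. With $\delta=\beta/(4C_1)$, the function
\[
G=u-\beta\zeta-\delta\chi
\]
satisfies $\Aop G\ge\beta/4$. It is bounded above, and $\phi,\zeta$ are bounded along any maximizing sequence. By \eqref{max}, such a sequence eventually lies in $\{w>w_1/2\}$. Hence
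\[
-\beta\zeta(z_0)-\delta\le G(z_0)\le\sup_{\Pair_1}u-\delta\bigl(\log(w_1/2)-\phi(z_0)\bigr).
\]
As $z_0$ was arbitrary, we conclude that
\begin{equation}\label{separation}
\log w\ge-C(1+\zeta)\qquad\text{on }\Pair_1 .
\end{equation}

\smallskip\noindent\textit{Step 3. The map $X$ is proper.}
Otherwise, by completeness, there are points $p_j$ with mutual intrinsic distances at least $10$ such that $X(p_j)$ converges. Let $p_j'$ be the point of the sheet through $p_j$, at $t=0$, that is nearest to $X(p_{j+1})$. For large $j$, the vector $X(p_{j+1})-X(p_j')$ is normal at $p_j'$. It tends to zero, and it is nonzero by injectivity. We obtain points of $\Pair_1$ at which $w\to0$ while $|X|$ stays bounded. This contradicts \eqref{separation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
If $S>1$, then $X$ is proper by Proposition~\ref{prop:proper}. Theorem~\ref{thm:CZ} gives $\int_M\rho<\infty$, contrary to Proposition~\ref{prop:finite}. So $S\le1$. It follows that $S\in\{0,1\}$ and that $X$ is standard.
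\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

We begin with the usual dimension reduction by Huisken's monotonicity formula \cite{Hu}. Formula \eqref{monotone} is taken from \cite{CM}.

\begin{proposition}\label{prop:reduce}
Let $X:M^n\to\R^{n+1}$ be a complete self-shrinker with polynomial volume growth and constant $S>0$. For some $1\le k\le n$, there is a compact self-shrinker $\Sigma^k\to\R^{k+1}$ with the same constant $S$. If $X$ is embedded, then $\Sigma$ can be chosen embedded.
\end{proposition}
\begin{proof}
Suppose that $M$ is noncompact. Since $X$ is proper, there is $p\in M$ with $|X(p)|>\sqrt{nS}$. By \eqref{flow} and $|H|\le\sqrt{nS}$, the curve $e^{-\tau}X(\varphi_\tau(p))$ converges to some $y\ne0$, and
\begin{equation}\label{base}
|X(\varphi_\tau(p))-e^\tau y|\le\sqrt{nS}.
\end{equation}
Put $\rho_s=e^{-|X-sy|^2/2}$ and $\Phi(s)=\int_M\rho_s$. By \eqref{shrinker},
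\[
\Div(\rho_sy^\top)=-\bigl(\langle X-sy,y\rangle+s\langle y,N\rangle^2\bigr)\rho_s .
\]
Polynomial volume growth allows us to integrate this identity, and we obtain
\begin{equation}\label{monotone}
\Phi'(s)=-s\int_M\langle y,N\rangle^2\rho_s .
\end{equation}
As $\Phi$ is positive and nonincreasing for $s\ge0$, there are $s_j\to\infty$ with $s_j\Phi'(s_j)\to0$. Put $Y_j=X-s_jy$. Then
\begin{equation}\label{defect}
\int_M\bigl(H+\langle Y_j,N\rangle\bigr)^2e^{-|Y_j|^2/2}
=s_j^2\int_M\langle y,N\rangle^2e^{-|Y_j|^2/2}\longrightarrow0 .
\end{equation}
By Lemma~\ref{lem:graph} and \eqref{base}, a subsequence of the immersions $Y_j$, based at $\varphi_{\log s_j}(p)$, converges smoothly to a complete immersion $Y$ with the same constant $S$. By \eqref{defect}, $Y$ is a self-shrinker to which $y$ is everywhere tangent. Its Gaussian volume is at most $\Phi(0)$, so it is proper by Theorem~\ref{thm:CZ}.

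Suppose that $X$ is embedded. Two local sheets of $Y$ through the same point are then limits of disjoint sheets. One lies on one side of the other, and the strong maximum principle shows that they coincide near that point. The image of $Y$ is therefore a properly embedded self-shrinker, and in this case we replace $Y$ by its image.

The function $\langle Y,y\rangle$ has a nonzero parallel gradient. Thus $Y$ is the product of the line $\R y$ with a complete proper self-shrinker in $y^\perp$. This factor has the same $S$, and it is embedded if $X$ is. Its dimension is positive because $S>0$. The proposition follows by induction on $n$.
\end{proof}

The point farthest from the origin was used in dimension three in \cite{FY,GZ}. The estimate that we make there is independent of the dimension.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that $1<S\le(\sqrt{217}-11)/2$. Then $S<2$. By Proposition~\ref{prop:proper} and Theorem~\ref{thm:CZ}, $X$ has polynomial volume growth under either hypothesis. By Proposition~\ref{prop:reduce}, we may assume that $M$ is compact, and we still denote its dimension by $n$.

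We work at a maximum point of $|X|$. There $X^\top=0$, and we choose $N$ so that $H=|X|>0$. Since $\nabla^2\psi\le0$, \eqref{position} gives $\lambda_i\ge1/H$ for every $i$. Let $\lambda_1$ be the largest principal curvature, and put $\mu=\lambda_1-1/H$. Then
\[
H^2\ge n,\qquad 0\le\mu\le H,\qquad
\sum_ih_{ii11}=\lambda_1-H\lambda_1^2=-\mu(1+H\mu),
\]
where the last formula is the Hessian identity in \eqref{position}. In particular,
\[
(1+H\mu)^2\ge H^2\mu^2+2H\mu\ge(n+2)\mu^2 .
\]
Symmetry of $h_{ijkl}$ in its first three indices and the Cauchy--Schwarz inequality give
\begin{equation}\label{lower}
\sum h_{ijkl}^2\ge h_{1111}^2+3\sum_{i>1}h_{ii11}^2
\ge\frac3{n+2}\Bigl(\sum_ih_{ii11}\Bigr)^2\ge3\mu^4 .
\end{equation}

For an upper bound, symmetrize the last term of \eqref{second}. If $a\ge b\ge c>0$ are the numbers $\lambda_i,\lambda_j,\lambda_k$ in decreasing order, the coefficient of $h_{ijk}^2$ becomes
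\[
a^2+b^2+c^2-2ab-2bc-2ca=(a-b)^2-c(2a+2b-c)<\mu^2 .
\]
By \eqref{simons}, \eqref{second} and \eqref{lower},
\[
S(S-1)(2-S)<S(S-1)\mu^2-3\mu^4\le\frac{S^2(S-1)^2}{12}.
\]
Thus $S^2+11S-24>0$, that is, $S>(\sqrt{217}-11)/2$. This is a contradiction. Hence $S\le1$, and $X$ is standard.
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}\label{sec:bound}

By Proposition~\ref{prop:reduce}, it suffices to treat a compact embedded self-shrinker $M^n\subset\R^{n+1}$. We may assume that $S>16n$. Put $\kappa=\sqrt S$. In this section, $c$ and $C$ are positive constants that depend only on $n$, and $B_R$ is the open Euclidean ball of radius $R$ about the origin.

The first lemma rests on a Frankel-type argument; compare Howard \cite{Ho}.

\begin{lemma}\label{lem:upper}
For $R\ge1$, we have $\Vol(M\cap B_R)\le C\kappa R^n$.
\end{lemma}
\begin{proof}
The map $F(p,s)=X(p)+sN(p)$ is a local diffeomorphism for $|s|<1/\kappa$. Let $r\in(0,1/\kappa]$ be maximal such that $F$ is injective for $|s|<r$.

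Suppose that $r<1/\kappa$. By compactness, two boundary points of the tube of radius $r$ have the same image, and there the tube touches itself from outside. Thus there are $p,q\in M$ and a common unit normal $\nu$ with $X(q)-X(p)=2r\nu$. Use the normal $\nu$ at $p$ and the normal $-\nu$ at $q$. The two parallel hypersurfaces do not cross, so the sum of their second fundamental forms is nonpositive. Since $\lambda\le\lambda/(1-r\lambda)$ for $|\lambda|\le\kappa$,
\[
H(p)+H(q)\le\sum_i\frac{\lambda_i(p)}{1-r\lambda_i(p)}
+\sum_i\frac{\lambda_i(q)}{1-r\lambda_i(q)}\le0 .
\]
But \eqref{shrinker} gives $H(p)+H(q)=\langle X(q)-X(p),\nu\rangle=2r>0$. Hence $r=1/\kappa$.

For $|s|\le1/(2\kappa)$, the Jacobian of $F$ is at least $2^{-n}$. Therefore
\[
\frac1{2^n\kappa}\int_M\rho\le\int_{\R^{n+1}}e^{-(|x|-1)_+^2/2}\,dx\le C .
\]
As in \cite{CM,CZ}, put $I(t)=t^{-n/2}\int_Me^{-\psi/t}$. Integrating $\Div(e^{-\psi/t}X^\top)$ gives
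\[
I'(t)=-\tfrac12(t-1)\,t^{-n/2-2}\int_MH^2e^{-\psi/t}\le0\qquad(t\ge1).
\]
Thus $\Vol(M\cap B_R)\le e^{1/2}R^nI(R^2)\le e^{1/2}R^nI(1)\le C\kappa R^n$.
\end{proof}

\begin{lemma}\label{lem:dense}
Put $\ell=4n/\kappa$. Every point of $B_{\kappa/4}$ is at distance less than $\ell$ from $M$.
\end{lemma}
\begin{proof}
Let $x$ be at distance exactly $\ell$ from $M$, and let $p\in M$ be a nearest point. For the normal pointing to $x$, we have $\lambda_i(p)\le1/\ell=\kappa/(4n)$. Since $\sum_i|\lambda_i|\ge\kappa$,
\[
H(p)=2\sum_i(\lambda_i)_+-\sum_i|\lambda_i|\le-\frac\kappa2 .
\]
By \eqref{shrinker}, $|X(p)|\ge\kappa/2$. As $S>16n$, we have $\ell<\kappa/4$, and so $|x|>\kappa/4$. Thus the distance to $M$ never equals $\ell$ on $B_{\kappa/4}$.

At a minimum point of $|X|$, \eqref{drift} gives $|X|\le\sqrt n<\kappa/4$. So the distance to $M$ vanishes somewhere in the connected set $B_{\kappa/4}$. The lemma follows.
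\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Take a maximal set of points $x_i\in B_{\kappa/4}$ with mutual distances at least $4\ell$. It has at least $(\kappa/(16\ell))^{n+1}=c\kappa^{2n+2}$ elements. The open balls of radius $2\ell$ about the $x_i$ are disjoint and lie in $B_\kappa$. By Lemma~\ref{lem:dense}, each contains a geodesic ball of $M$ of radius $\ell\ge4/\kappa$. Since $|h|=\kappa$, this geodesic ball contains a graph over a disc of radius $c/\kappa$, and so has volume at least $c\kappa^{-n}$. Together with Lemma~\ref{lem:upper}, this gives
\[
c\kappa^{n+2}\le\Vol(M\cap B_\kappa)\le C\kappa^{n+1}.
\]
Hence $S=\kappa^2$ is bounded in terms of $n$.
\end{proof}

\end{document}
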